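\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Normalizable Fokker-Planck solutions in Grassmann variables:\\[1mm]
sharp thresholds in two and more dimensions}
\vskip 5mm
{\bf Abstract}
\end{center}

We recall the superspace factorization of the Fokker-Planck (FP) operator on $\R^n$ and then find how large an arbitrary, nonseparable perturbation of the potential must be in order to create normalizable Grassmann zero modes. Let $V$ be a tame potential and $M$ a slowly varying bound. For $2\le k\le n-2$, the number of modes with $k$ Grassmann variables is unchanged by all perturbations $|W|\le M$ if and only if the metric $e^{-2M}|\nabla V||dx|$ is complete at infinity. Otherwise infinitely many modes can appear. The same alternative holds for $k=1$ in two dimensions, with an extra factor $\cosh 2V$. For potentials lying between two radial bounds we give a necessary and sufficient integral test in every sector and every dimension $n\ge2$.

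\bigskip
\noindent PACS number(s): 05.40.-a, 11.30.Pb, 02.50.Ey, 02.40.-k

\section{Introduction}

Anticommuting variables have accompanied the theory of random systems since the work of Parisi and Sourlas \cite{ps}. For a potential drift, the Fokker-Planck (FP) operator is the bosonic part of a supersymmetric Hamiltonian \cite{bb}, which in several dimensions is Witten's Laplacian \cite{w}. Its Grassmann sectors carry information on probability currents and on transitions between metastable states \cite{tk}. Rosu, Socorro and Obreg\'on \cite{rso} obtained the Grassmann zero modes of the two-dimensional (2D) FP operator under the assumption that both the potential and the solution separate. They wrote down the corresponding 3D equations as well. This leaves the question of which potentials have \emph{normalizable} modes of this kind.

The general answers known to us come from weighted Hodge theory \cite{jo,bu,as,gw,dy,he}, and they rest on conditions on the derivatives of the potential. The closest to our setting is due to Dai and Yan \cite{dy}. For a Morse--Smale function $V$ with $|\nabla V|\to\infty$ and $|\nabla^2V|=o(|\nabla V|^2)$, they identify the zero modes with the cohomology relative to $\{V<-c\}$, $c$ large. It is also standard that a bounded perturbation does not change the number of modes, because it does not change the weighted $L^2$ spaces. On general complete manifolds the weighted Hodge isomorphism can fail \cite{ca}.

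Our purpose is to find the exact size of the perturbations that the zero modes can withstand, with no condition on the shape or the derivatives of the perturbation. For example, the Ornstein-Uhlenbeck potential $r^2/2$ has the Gibbs state as its only zero mode. We show that this remains so under every perturbation bounded by $\log r$. In four or more dimensions, a perturbation bounded by $(1+\epsilon)\log r$ can create infinitely many modes. If the unperturbed potential is zero, the threshold is $\frac12\log\log r$ for $n=2$ and for $n\ge4$, but it is $\frac12\log r$ for $n=3$. To our knowledge these criteria are new.

Several of the tools are borrowed. The decay estimates follow Agmon \cite{ag}. Pairs of closed forms with disjoint supports go back to Zhikov's checkerboard examples \cite{zh}, and Balci and Surnachev \cite{bs} developed them for the Lavrentiev phenomenon in all degrees. Sobolev inequalities on spheres were used for non-uniformly elliptic equations by Bella and Sch\"affner \cite{bsch}. To reach the exact threshold we trade flux between the two forms of a pair. This step uses the bilinearity of the Whitehead product \cite{wh}, and it resembles the flux doubling of the rope dynamo \cite{vz}.

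The paper proceeds as follows. Section 2 sets up the factorization. In Sec.~3 we state the criterion for tame potentials and prove its stability half. Section 4 constructs the modes that appear beyond the threshold. Section 5 treats all sectors under radial bounds, and Sec.~6 collects some consequences.

\section{Factorization of the FP operator in $n$ dimensions}

Let $n\ge2$, $r=|x|$, and let $U$ be a smooth real function on $\R^n$. We absorb the inverse temperature into $U$ and write the FP equation as
\begin{equation}
\partial_t{\cal P}=\nabla\cdot(\nabla{\cal P}+2{\cal P}\nabla U).\label{fp}
\end{equation}
A superfield $\varphi(x,\theta)$ is identified with a differential form through $\theta^\mu\leftrightarrow dx^\mu$. Up to constant factors, the supercharges are
\begin{equation}
\bar Q_U=\theta^\mu(\partial_\mu+\partial_\mu U)=e^{-U}d\,e^{U},\qquad
Q_U=\frac{\partial}{\partial\theta^\mu}(-\partial_\mu+\partial_\mu U)=e^{U}d^*e^{-U}.
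\end{equation}
They are nilpotent and formally adjoint to each other, and
\begin{equation}
H_{FP}=\{Q_U,\bar Q_U\}=-\Delta+|\nabla U|^2-\Delta U
+2(\partial_\mu\partial_\nu U)\,\theta^\mu\frac{\partial}{\partial\theta^\nu}.\label{ham}
\end{equation}
The substitution ${\cal P}=e^{-U}\varphi$ turns (\ref{fp}) into the bosonic sector of $\partial_t\varphi=-H_{FP}\varphi$.

Let $\Hh^k(U)$ be the space of square-integrable $k$-forms annihilated by both supercharges, and let $N_k(U)$ be its dimension. These forms are smooth, by ellipticity. In terms of the Hodge star the equations read
\begin{equation}
d(e^U\varphi)=0,\qquad d(e^{-U}{*\varphi})=0.\label{zero}
\end{equation}
Hence the star maps $\Hh^k(U)$ onto $\Hh^{n-k}(-U)$, and
\begin{equation}
N_k(U)=N_{n-k}(-U).\label{dual}
\end{equation}
For $k=0$ the only candidate is $e^{-U}$. For $k=1$ the ansatz of \cite{rso} is the general solution:
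\begin{equation}
\varphi=e^{-U}df,\qquad \Delta f-2\nabla U\cdot\nabla f=0.\label{one}
\end{equation}
In this case $fe^{-2U}$ is a stationary, possibly signed, solution of (\ref{fp}) with current $-e^{-U}\varphi$.

If $U=\sum U_\mu(x^\mu)$ is separable, $H_{FP}$ is a sum of nonnegative 1D operators acting on different variables, and its kernel is the tensor product of their kernels. The functions $e^{U_\mu}$ and $e^{-U_\mu}$ cannot both be square-integrable. A separable potential therefore has at most one normalizable mode in all sectors together. For general potentials we shall detect modes by the following standard device.

\begin{lemma}\label{pair}
Let $\omega_1,\dots,\omega_N$ be smooth closed $k$-forms and $\eta_1,\dots,\eta_N$ smooth closed $(n-k)$-forms such that
\begin{equation}
e^{-U}\omega_i\in L^2,\qquad e^{U}\eta_j\in L^2,\qquad \int\omega_i\wedge\eta_j=\pm\delta_{ij}.\label{pairing}
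\end{equation}
Then $N_k(U)\ge N$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the $L^2$ closure of $\bar Q_UC_c^\infty$ in degree $k$. Let $\varphi_i$ be the projection of $e^{-U}\omega_i$ onto $\mathcal R^\perp$. Then $Q_U\varphi_i=0$. Also $\bar Q_U\varphi_i=0$, since $\bar Q_U$ annihilates both $e^{-U}\omega_i$ and $\mathcal R$. By Stokes' formula the bounded functional $\varphi\mapsto\int\varphi\wedge e^U\eta_j$ vanishes on $\mathcal R$. Its value on $\varphi_i$ is thus $\pm\delta_{ij}$, so the $\varphi_i$ are independent.
\end{proof}

Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^n)$, and $C,c$ are positive constants that may change from line to line.

\section{FP solutions for perturbed tame potentials}

Call a smooth potential $V$ \emph{tame} if $\nabla V\neq0$ for large $r$ and $|\nabla^2V|=o(|\nabla V|^2)$ as $r\to\infty$. Fix a smooth $m>0$ that equals $|\nabla V|$ for large $r$. Call a smooth function $\lambda$ \emph{slow} if $|\nabla\lambda|=o(m)$. Since $\nabla(1/m)\to0$, we have $rm\to\infty$, and both $\log m$ and $\log(1+r^2)$ are slow. Finally, call a density $\rho>0$ \emph{complete} if $\int\rho\,|dx|=\infty$ along every path that tends to infinity.

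\begin{theorem}\label{main}
Let $V$ be tame and $M\ge0$ slow. Let $W$ range over all smooth functions with $|W|\le M$.

(a) If $me^{-2M}$ is complete, then $N_k(V+W)=N_k(V)<\infty$ for every $W$ and every $k$.

(b) If $n\ge4$ and $me^{-2M}$ is not complete, there is a $W$ such that $N_k(V+W)=\infty$ for all $2\le k\le n-2$.

(c) Let $n=2$. If $me^{-2M}\cosh 2V$ is complete, then $N_1(V+W)=N_1(V)$ for every $W$. If it is not, there is a $W$ with $N_1(V+W)=\infty$.
\end{theorem}

Here we prove the statements of stability. They rest on a Hodge decomposition for the unperturbed potential that tolerates slow weights.

\begin{lemma}\label{hodge}
Let $V$ be tame and $M$ slow. Then $\Hh^k(V)$ is finite-dimensional, and its elements satisfy $e^\lambda\psi\in L^2$ for every slow $\lambda$. If $F$ is a smooth $k$-form with $\bar Q_VF=0$ and $e^{-M}F\in L^2$, then
\begin{equation}
F=\Pi F+\bar Q_Vu,\qquad e^{-M}(m|u|+|\nabla u|)\in L^2,\label{dec}
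\end{equation}
with $u$ smooth. Here $\Pi F=\sum\langle F,\psi_i\rangle\psi_i$ for an orthonormal basis $\psi_i$ of $\Hh^k(V)$.
\end{lemma}

\begin{proof}
Put $D=Q_V+\bar Q_V$. By (\ref{ham}) and tameness, compactly supported forms satisfy
\begin{equation}
\|Du\|^2\ge\|\nabla u\|^2+\tfrac12\|mu\|^2-C\|u\|_0^2,\label{coer}
\end{equation}
where $\|\cdot\|_0$ is the $L^2$ norm on a sufficiently large fixed ball. We use the usual cutoffs $\chi_R(x)=\chi(x/R)$. They satisfy $|\nabla\chi_R|\le Cm$, because $rm\to\infty$.

\emph{Decay.} Suppose that $Du=0$ and $e^{-\lambda_0}u\in L^2$ for some slow $\lambda_0$. Given a slow $\lambda$ and a number $T$, put $h=\min(\lambda,T-\lambda_0)-\log m$. Then $me^hu\in L^2$, and $|\nabla h|\le m/4$ outside a ball independent of $T$. Apply (\ref{coer}) to $\zeta u$, where $\zeta=\chi_Re^h$, and use $|D(\zeta u)|=|\nabla\zeta||u|$. Outside the ball the term containing $\nabla h$ is absorbed. The term containing $\nabla\chi_R$ tends to zero as $R\to\infty$. We obtain $\|me^hu\|\le C$ uniformly in $T$. Letting $T\to\infty$ gives $e^\lambda u\in L^2$.

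\emph{The kernel.} Let $\K$ be the $L^2$ kernel of $D$. For $u\in\K$,
\[
\|\chi_R\bar Q_Vu\|^2=-\langle\chi_R^2\bar Q_Vu,Q_Vu\rangle\le2\|\chi_R\bar Q_Vu\|\,\big\||\nabla\chi_R|u\big\|.
\]
Hence $\bar Q_Vu=Q_Vu=0$, that is, $\K=\bigoplus_k\Hh^k(V)$.

Let $X$ be the Hilbert space with norm $\|u\|_X^2=\|\nabla u\|^2+\|mu\|^2$. The cutoffs $\chi_R$ show that $C_c^\infty$ is dense in it. The operator $A=e^{-M}De^M:X\to L^2$ is bounded and differs from $D$ by a matrix of size $o(m)$. Thus (\ref{coer}) gives $\|u\|_X\le C(\|Au\|+\|u\|_0)$. By Rellich's theorem, $A$ has closed range and finite-dimensional kernel. The decay and (\ref{coer}) show that $\K\subset X$, so the choice $M=0$ gives $\dim\K<\infty$.

\emph{The decomposition.} A form $v\in L^2$ is orthogonal to the range of $A$ exactly when $D(e^{-M}v)=0$. By the decay statement this means $v\in e^M\K$. Therefore $e^{-M}(F-\Pi F)$ lies in the range. Equivalently, $F-\Pi F=Du$ for a smooth $u$ with the bound in (\ref{dec}).

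Put $\psi=Q_Vu$. Applying $\bar Q_V$ to the last equation gives $\bar Q_V\psi=0$, and hence $D\psi=0$. Since $e^{-M}\psi\in L^2$, the decay statement gives $\psi\in\K$ and $e^M\psi\in L^2$. We may then integrate by parts with $\chi_R$ to get $\|\psi\|^2=\langle u,\bar Q_V\psi\rangle=0$. Keeping the component of $u$ of degree $k-1$, we obtain (\ref{dec}).
\end{proof}

Now let $U=V+W$. The forms $\omega_i=e^V\psi_i$ and $\eta_j=e^{-V}{*\psi_j}$ satisfy (\ref{pairing}), because $e^M\psi_i\in L^2$. So $N_k(U)\ge N_k(V)$ in all cases.

For the opposite inequality, note that every $\varphi\in\Hh^k(U)$ satisfies
\begin{equation}
\bar Q_V(e^W\varphi)=0,\qquad Q_V(e^{-W}\varphi)=0.\label{conj}
\end{equation}
It is enough to show that $\varphi\mapsto\Pi(e^W\varphi)$ is injective. Assume therefore that $\Pi(e^W\varphi)=0$, so that $e^W\varphi=\bar Q_Vu$ with $u$ as in (\ref{dec}).

\begin{proof}[Proof of (a)]
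Let $\rho=me^{-2M}$ be complete. The $\rho$-distance from the origin is then a proper function. It provides compactly supported Lipschitz cutoffs $\chi_j\uparrow1$ with $|\nabla\chi_j|\le\rho/j$. By (\ref{conj}),
\[
\int\chi_j|\varphi|^2=\langle\chi_j\bar Q_Vu,e^{-W}\varphi\rangle
=-\langle d\chi_j\wedge u,e^{-W}\varphi\rangle\le\frac1j\|me^{-M}u\|\,\|\varphi\|.
\]
Hence $\varphi=0$.
\end{proof}

\begin{proof}[Proof of the first half of (c)]
Let $n=2$ and $k=1$. We suppose $\varphi\ne0$ and find a path to infinity of finite length. The function $f=e^Vu$ satisfies $df=e^U\varphi$. Apply Lemma \ref{hodge} also to the potential $-V$ and the form $e^{-W}{*\varphi}$. This gives a smooth function $g$ and a $\psi\in\Hh^1(V)$ with $dg=e^{-U}{*\varphi}-e^{-V}{*\psi}$. The bounds in (\ref{dec}) become
\begin{equation}
e^{-M-V}(m|f|+|\nabla f|)\in L^2,\qquad e^{-M+V}(m|g|+|\nabla g|)\in L^2.\label{fg}
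\end{equation}
The Jacobian of the map $(f,g)$ is $|\varphi|^2-e^W\varphi\cdot\psi$. It is integrable, and since $\Pi(e^W\varphi)=0$,
\begin{equation}
\int df\wedge dg=\|\varphi\|^2>0.\label{jac}
\end{equation}

Consider the open sets $\Omega_\epsilon=\{|f|>\epsilon,\ |g|>\epsilon\}$. The map $(f,g)$ sends a bounded component of $\Omega_\epsilon$ properly into an open quadrant, and its image is bounded. Its degree is therefore zero, and so is the integral of $df\wedge dg$ over that component. The Jacobian vanishes almost everywhere on $\{fg=0\}$. If all components were bounded for all $\epsilon$, letting $\epsilon\to0$ would contradict (\ref{jac}). So some $\Omega_\epsilon$ has an unbounded component $\Omega$.

Since $1/m$ is Lipschitz, for small $c$ the plane has a locally finite cover by discs with centres $x_i$ and radii $r_i=c/m(x_i)$ whose doubles have bounded overlap \cite[Sec.~1.4]{ho}. On each double, $V$, $M$ and $\log m$ vary by a bounded amount. If the $i$th disc meets $\Omega$, so does every concentric circle of radius between $r_i$ and $2r_i$. On each such circle,
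\[
\epsilon^2\le\max f^2\le C\oint\big(f^2/r_i+r_i|\nabla f|^2\big).
\]
Integrating over the radius, we find that the integral of $m^2f^2+|\nabla f|^2$ over the doubled disc is at least $c\epsilon^2$. The same holds for $g$. Then (\ref{fg}) gives
\begin{equation}
\sum e^{-2M(x_i)}\cosh2V(x_i)<\infty,\label{sum}
\end{equation}
where the sum is over the discs that meet $\Omega$.

The intersection graph of these discs is infinite, connected and locally finite. By K\"onig's lemma it contains an infinite simple path. The polygon through the corresponding centres tends to infinity, and by (\ref{sum}) it has finite length for $me^{-2M}\cosh 2V$.
\end{proof}

\section{Grassmann solutions beyond the threshold}

The remaining parts of Theorem \ref{main} follow from the next statement, which does not need tameness.

\begin{proposition}
Let $V$, $M\ge0$ and $m>0$ be smooth functions on $\R^n$ with
\begin{equation}
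|\nabla V|+|\nabla M|+|\nabla\log m|\le Cm.\label{reg}
\end{equation}
If $n\ge4$ and $\rho=me^{-2M}$ is not complete, there is a smooth $W$ with $|W|\le M$ and $N_k(V+W)=\infty$ for all $2\le k\le n-2$. The same conclusion holds for $n=2$, $k=1$ if $\rho=me^{-2M}\cosh2V$ is not complete.
\end{proposition}

We shall build the forms of Lemma \ref{pair} inside a tube that runs to infinity, with disjoint supports outside a compact set. The flux of $\omega$ has to keep pace with $e^V$, and that of $\eta$ with $e^{-V}$, although both forms are closed. Part (ii) of the next lemma makes this possible.

Put $q=n-k$ and let $\B$ be the open unit ball of $\R^{n-1}$. A \emph{block} is a pair $(\omega,\eta)$ of smooth closed forms of degrees $k$ and $q$ on $[0,1]\times\B$ that vanish near $[0,1]\times\partial\B$. It \emph{joins} two pairs of forms on $\B$ if it equals the first pair near $t=0$ and the second near $t=1$.

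\begin{lemma}\label{blocks}
For $k,q\ge1$ there are closed forms $\omega_0,\eta_0$ of degrees $k,q$, with disjoint compact supports in $\B$, that have the following properties.

(i) Some block joins $(0,0)$ to $(\omega_0,\eta_0)$ and has $\int\omega\wedge\eta=\pm1$.

(ii) If $k,q\ge2$, then for $\kappa=2$ and for $\kappa=\frac12$ some block with disjoint supports joins $(\omega_0,\eta_0)$ to $(\kappa\omega_0,\eta_0/\kappa)$.
\end{lemma}

\begin{proof}
Let $K_1=[-1,1]$, and for $k\ge2$ let
\[
K_k=\{(z,\xi)\in\mathbb C\times\R^{k-2}:\ |z|\le1,\ |\xi|\le1\}.
\]
Take top-degree forms $\nu$ on $\R^k$ and $\nu'$ on $\R^q$, each of integral one, supported in the interiors of $K_k$ and $K_q$. Regard them as closed forms on $\R^n=\R^k\times\R^q$. They have disjoint supports in
\[
Z=\R^n\setminus(K_k\times K_q),
\]
and both vanish near the point $p=(2e_1,2e_1)$.

The set $Z$ has the homotopy type of $S^{n-1}$. By Hopf's theorem, maps $\B\to Z$ that equal $p$ near $\partial\B$ are classified by their degree, up to homotopy through such maps. Smooth homotopic maps are smoothly homotopic. Choose a smooth map $F$ of this kind of degree one, and put $\omega_0=F^*\nu$, $\eta_0=F^*\nu'$. Let $\chi(t)$ be smooth, equal to $0$ near $t=0$ and to $1$ near $t=1$.

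(i) Pull back $(\nu,\nu')$ by the map $(t,y)\mapsto p+\chi(t)(F(y)-p)$. This map sends the boundary of the cylinder into $Z$ with degree $\pm1$. It therefore has degree $\pm1$ over $K_k\times K_q$, which carries $\nu\wedge\nu'$. So $\int\omega\wedge\eta=\pm1$.

(ii) Define $h(z,\xi)=(z^2/\tau(|z|),\xi)$ on $\R^k$. Here $\tau>0$ is smooth and constant near $0$, with $\tau(s)\ge s$ everywhere and $\tau(s)=s$ for $s\ge1$. The map $h$ is smooth, proper and of degree two. It fixes $2e_1$, and $h^{-1}(K_k)=K_k$. Let $h'$ be the analogous map of $\R^q$.

Both $h\times{\rm id}$ and ${\rm id}\times h'$ map $Z$ to itself with degree two and fix $p$. Their compositions with $F$ are therefore homotopic in $Z$. Take a smooth homotopy that is constant in $t$ near the ends, and pull back $(\nu,\nu')$. The result is a block with disjoint supports that joins $(F^*h^*\nu,\eta_0)$ to $(\omega_0,F^*h'^*\nu')$.

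The form $h^*\nu-2\nu$ has integral zero on $\R^k$. It thus equals $d\beta$, with $\beta$ compactly supported in the interior of $K_k$. The block
\[
\big(2\omega_0+d(\chi F^*\beta),\ \eta_0\big)
\]
joins $(2\omega_0,\eta_0)$ to $(F^*h^*\nu,\eta_0)$. Its supports lie over $F^{-1}(K_k\times\R^q)$ and $F^{-1}(\R^k\times K_q)$, which are disjoint. In the same way $(\omega_0,F^*h'^*\nu')$ is joined to $(\omega_0,2\eta_0)$.

Placing these three blocks in a row and rescaling $t$, we join $(2\omega_0,\eta_0)$ to $(\omega_0,2\eta_0)$. Dividing the first form by two gives $\kappa=\frac12$. Reversing $t$ and dividing the second form by two instead gives $\kappa=2$.
\end{proof}

Next we construct the tube. Put $\ell=1/m$, which is Lipschitz by (\ref{reg}). Both densities in the Proposition satisfy $|\nabla\log\rho|\le Cm$.

\begin{lemma}\label{tube}
Suppose $\rho$ is not complete. For every small $\epsilon>0$ there is a proper smooth embedding $\Phi:[0,\infty)\times\bar\B\to\R^n$ such that, with $x(t)=\Phi(t,0)$,
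\begin{equation}
D\Phi(t,y)=\epsilon\,\ell(x(t))\,[E(t)+O(\epsilon)],\qquad \int_0^\infty(\rho\ell)(x(t))\,dt<\infty.\label{emb}
\end{equation}
Here $E(t)$ is an orthogonal matrix and the error is uniform.
\end{lemma}

\begin{proof}
The $\rho$-distances from the origin to the spheres $r=j$ increase to a finite limit $L$. Each is attained by a geodesic. Pass to a subsequence along which the initial directions converge. For any $L'<L$ the initial arcs of length $L'$ stay in a fixed ball. The geodesic with the limiting direction is therefore defined and minimizing on $[0,L)$. If it extended to length $L$, the endpoints on the spheres $r=j$ would converge, which is impossible. Hence it tends to infinity.

Parametrize this geodesic so that $|x'(t)|=\epsilon\ell(x(t))$. Since $\ell\le C(1+r)$, the parameter runs over $[0,\infty)$. The integral in (\ref{emb}) equals $L/\epsilon$. The Euclidean curvature of a geodesic of $\rho|dx|$ is at most $|\nabla\log\rho|$, so the unit tangent satisfies $|E_0'|\le C\epsilon$. Complete it to an orthonormal frame $E(t)$ by solving $E_i'=-(E_i\cdot E_0')E_0$, and set
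\[
\Phi(t,y)=x(t)+\epsilon\,\ell(x(t))\sum_{i=1}^{n-1}y_iE_i(t).
\]
Both $E'$ and $(\log\ell(x(t)))'$ are $O(\epsilon)$, which gives the formula for $D\Phi$. The bound $\ell\le C(1+r)$ shows that $\Phi$ is proper for small $\epsilon$.

It remains to check injectivity. Fix $c$ so that, on every ball of centre $x$ and radius $c\ell(x)$, both $\rho$ and $\ell$ stay within a factor two of their central values. Suppose $\Phi(t,y)=\Phi(t',y')$, with $\ell(x(t'))\le\ell(x(t))$, and write $\rho,\ell$ for the values at $x(t)$. Then $|x(t)-x(t')|\le2\epsilon\ell$. By minimality, the arc between these two points has $\rho$-length at most $4\epsilon\rho\ell$. If $8\epsilon<c$, the arc cannot leave the ball of radius $c\ell$ about $x(t)$. Its $\rho$-speed is thus at least $\epsilon\rho\ell/4$, and $|t-t'|\le16$. On the convex cylinder between $t$ and $t'$, the matrix $D\Phi/(\epsilon\ell)$ is within $O(\epsilon)$ of the fixed matrix $E(t)$. So $\Phi$ is injective there, and $(t,y)=(t',y')$.
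\end{proof}

\begin{proof}[Proof of the Proposition]
First let $2\le k\le n-2$. Put
\[
G(t)=V(x(t))+(k-n/2)\log\ell(x(t)).
\]
By (\ref{reg}) we can fix $\epsilon$ so that $|G'|\le\log2$ for all such $k$. Let $a_1=e^{G(1)}$. Set $a_{j+1}=a_j/2$ if $a_j\ge e^{G(j)}$, and $a_{j+1}=2a_j$ otherwise. By induction,
\begin{equation}
\tfrac14\le a_je^{-G(j)}\le4.\label{track}
\end{equation}

On $[0,1]\times\B$ place block (i), with its two forms multiplied by $a_1$ and $1/a_1$. On $[j,j+1]\times\B$, $j\ge1$, place block (ii) with $\kappa=a_{j+1}/a_j$, with its forms multiplied by $a_j$ and $1/a_j$. Consecutive blocks match. Transport the forms by $\Phi$ and extend them by zero. We obtain smooth closed forms $\omega,\eta$ on $\R^n$. Their supports are disjoint for $t\ge1$, and $\int\omega\wedge\eta=\pm1$.

Write $V_j,M_j,\ell_j$ for the values at $x(j)$. On the cell $T_j=\Phi([j,j+1]\times\B)$, the functions $V$, $M$ and $\log\ell$ vary by a bounded amount. Only finitely many different blocks are used. Hence (\ref{emb}) gives $|\omega|\le Ca_j\ell_j^{-k}$ and $|\eta|\le Ca_j^{-1}\ell_j^{k-n}$ on $T_j$, whose volume is at most $C\ell_j^n$. By (\ref{track}),
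\begin{equation}
\int_{T_j}\big(e^{-2V}|\omega|^2+e^{2V}|\eta|^2\big)\le C\big(a_j^2e^{-2G(j)}+a_j^{-2}e^{2G(j)}\big)\le C.\label{cell}
\end{equation}
The second part of (\ref{emb}) implies $\sum e^{-2M_j}<\infty$. Therefore
\begin{equation}
e^{-V-M}\omega\in L^2,\qquad e^{V-M}\eta\in L^2.\label{fin}
\end{equation}

For $n=2$, $k=1$, take $a_j=1$ and use the constant block $(\omega_0,\eta_0)$ for $t\ge1$. The left side of (\ref{cell}) is then at most $C\cosh2V_j$. In this case (\ref{emb}) implies $\sum e^{-2M_j}\cosh2V_j<\infty$, so (\ref{fin}) holds again.

Finally, choose disjoint closed balls $\B_1,\B_2,\dots$ in $\B$. Repeat the construction in $[i,\infty)\times\B_i$, with the blocks shrunk to fit $\B_i$. Let each of the degrees under consideration occur for infinitely many $i$. The resulting pairs $(\omega_i,\eta_i)$ satisfy (\ref{fin}), and different pairs have disjoint supports.

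Let $S_+$ be the union over $i$ of the parts of ${\rm supp}\,\omega_i$ with $t\ge i+1$. Define $S_-$ in the same way from the $\eta_i$. These unions are locally finite, so $S_+$ and $S_-$ are disjoint closed sets. Take a smooth $\sigma:\R^n\to[-1,1]$ equal to $\pm1$ on $S_\pm$, and put $W=\sigma M$. For $U=V+W$, the forms $e^{-U}\omega_i$ and $e^U\eta_i$ agree with those in (\ref{fin}) outside a compact set. Lemma \ref{pair} gives $N_k(U)=\infty$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{FP solutions under radial bounds}

When the bounds on $U$ are radial, every sector can be decided. The potential $U$ itself need have no symmetry.

We take the bounds among Hardy's \emph{$L$-functions} \cite{ha}. These are the real functions built, for large $r$, from $r$ and constants by algebraic operations, $\exp$ and $\log$. The class is closed under differentiation. Each member is eventually smooth and monotone, and so has a limit in $[-\infty,\infty]$. Given an $L$-function $V(r)$, define
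\begin{equation}
J_k(r)=\begin{cases}
r^{n-1}e^{-2V}, & k=0,\\[1mm]
r^{-1}\cosh2V, & k=1,\ n=2,\\[1mm]
e^{-2V}/\log(e+re^{-2V})+r^{-2}e^{2V}, & k=1,\ n=3,\\[1mm]
e^{-2V/(n-2)}+r^{1-n}e^{2V}, & k=1,\ n\ge4,\\[1mm]
r^{-1}+|V'|, & 2\le k\le n-2.
\end{cases}\label{table}
\end{equation}
Define $J_{n-1}$ and $J_n$ by replacing $V$ with $-V$ in $J_1$ and $J_0$.

\begin{theorem}\label{radial}
Let $V$ and $M\ge0$ be $L$-functions, and let $0\le k\le n$. There is a smooth $U$ with $|U(x)-V(r)|\le M(r)$ for large $r$ and $N_k(U)\ne0$ if and only if
\begin{equation}
\int^\infty J_k(r)\,e^{-2M(r)}\,dr<\infty.\label{test}
\end{equation}
If (\ref{test}) holds and $1\le k\le n-1$, one can choose $U$ with $N_k(U)=\infty$.
\end{theorem}

For $k=0$ this is immediate, since $U=V+M$ makes $e^{-U}$ smallest. By (\ref{dual}), only the cases $2\le k\le n-2$ and $k=1$ remain.

\begin{proof}[Proof for $2\le k\le n-2$]
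Extend $V$ and $M\ge0$ to smooth radial functions on $\R^n$. By monotonicity, $\int^\infty|M'|e^{-2M}dr<\infty$.

Assume (\ref{test}), and put $m=r^{-1}+|V'|+|M'|$ for large $r$. Then $1/m$ is an $L$-function between $0$ and $r$, so its derivative has a finite limit. Thus (\ref{reg}) holds. The density $me^{-2M}$ is integrable along a ray, and the Proposition applies.

Assume now that (\ref{test}) fails, and let $\varphi\in\Hh^k(U)$. There are two cases.

\emph{Case 1: $rV'$ is bounded.} The forms $\omega=e^U\varphi$ and $\eta=e^{-U}{*\varphi}$ are exact on $\R^n$. On the shell $A=\{R<r<2R\}$, the form $\omega$ has a primitive $\alpha$ with $\|\alpha\|_{L^2(A)}\le CR\|\omega\|_{L^2(A)}$. This follows by scaling from the fact that $d$ has closed range in $L^2$ on a compact manifold with boundary \cite{sc}.

Let $0\le\chi\le1$ be a cutoff equal to one on $r\le R$, with $d\chi$ compactly supported in $A$ and $|d\chi|\le C/R$. Then
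\[
\int\chi|\varphi|^2=\int\chi\,\omega\wedge\eta=-\int d\chi\wedge\alpha\wedge\eta.
\]
Indeed, this is Stokes' formula when $\alpha$ is a global primitive. Adding a closed form on $A$ to $\alpha$ does not alter the last integral, because $\eta$ is exact. The variation of $V$ on $A$ is bounded, so
\[
e^{-2\sup_AM}\int_{r<R}|\varphi|^2\le C\int_A|\varphi|^2.
\]
Sum over $R=2^j$. Since $M$ is monotone and $\int^\infty e^{-2M}dr/r=\infty$, the exponential factors have an infinite sum. Hence $\varphi=0$.

\emph{Case 2: $r|V'|\to\infty$.} Now $1/V'=o(r)$, so the limit of $(1/V')'$ is zero. It follows that $V$ is tame. The limit of $M'/V'$ is also zero, since otherwise (\ref{test}) would hold. So $M$ is slow. After enlarging $M$ on a compact set, Theorem \ref{main}(a) gives $N_k(U)=N_k(V)$.

To see that $N_k(V)=0$, we may assume by (\ref{dual}) that $V$ eventually increases. Then $V(s)\le V(r)+C$ for $s\le r$. Let $\psi\in\Hh^k(V)$, and let $b(r)$ be the $L^2$ norm of $\psi(r\,\cdot)$ on the unit sphere. By Lemma \ref{hodge}, $\int_0^\infty r^Nb^2dr<\infty$ for every $N\ge0$. The primitive $\alpha$ of $e^V\psi$ given by the Poincar\'e lemma satisfies
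\[
e^{-V(r)}|\alpha(r\hat x)|\le C\int_0^r|\psi(s\hat x)|\,ds,\qquad |\hat x|=1.
\]
By Stokes' formula and Minkowski's inequality,
\[
\int_{|x|<r}|\psi|^2=\int_{|x|=r}\alpha\wedge e^{-V}{*\psi}\le Cr^{n-1}b(r)\int_0^\infty b(s)\,ds.
\]
The right side has lower limit zero, so $\psi=0$.
\end{proof}

\begin{proof}[Proof for $k=1$]
For $0<\delta\le1$ put $c_2(\delta)=1$, $c_3(\delta)=1/\log(e/\delta)$, and $c_n(\delta)=\delta^{n-3}$ for $n\ge4$. Define
\[
I(r,\delta)=e^{-2V}r^{n-3}c_n(\delta)+e^{2V}(r\delta)^{1-n}.
\]
We first show that there is an $L$-function $0<\delta_*(r)\le1$ such that, for large $r$,
\begin{equation}
cJ_1(r)\le\inf_\delta I(r,\delta)\le I(r,\delta_*(r))\le CJ_1(r).\label{opt}
\end{equation}
For $n=2$ take $\delta_*=1$. For $n\ge3$, note that $I\ge r^{1-n}e^{2V}$ for all $\delta$.

If $n\ge4$, the first term of $I$ increases with $\delta$ and the second decreases. Both equal $e^{-2V/(n-2)}$ when $r\delta=e^{2V/(n-2)}$. So (\ref{opt}) holds with $\delta_*=\min(1,e^{2V/(n-2)}/r)$.

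If $n=3$, put $Y=re^{-2V}$, so that $e^{2V}I=1/\log(e/\delta)+(Y\delta)^{-2}$. The first term is at least $c/\log(e+Y)$ when $\delta\ge1/(e+Y)$. Otherwise the second term is at least one. This gives the lower bound, and $\delta_*=\min(1,Y^{-1/2})$ gives the upper bound.

\emph{Necessity.} Let $\varphi=e^{-U}df$ be a nonzero mode, as in (\ref{one}). The function ${\cal E}(r)=\int_{|x|=r}|\varphi|^2$ is integrable. Choose $\inf f<a<b<\sup f$. Let $\Theta:\R\to[0,1]$ be smooth, zero on $(-\infty,b]$, with $\Theta'>0$ on $(b,\infty)$. For large $r$, equation (\ref{one}) and the Cauchy-Schwarz inequality give
\[
c\le\int_{|x|<r}e^{-2U}\Theta'(f)|\nabla f|^2=\int_{|x|=r}e^{-2U}\Theta(f)\,\partial_rf
\le\big[{\cal E}(r)\,e^{2M-2V}\Sigma_+(r)\big]^{1/2}.
\]
Here $\Sigma_+(r)$ is the area of $\{f>b\}$ on the sphere of radius $r$. The same bound holds with the area $\Sigma_-(r)$ of $\{f<a\}$. Let $\delta^{n-1}$ be the ratio of $\min(\Sigma_+,\Sigma_-)$ to the area of the sphere. Then
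\begin{equation}
e^{-2M}e^{2V}(r\delta)^{1-n}\le C{\cal E}(r).\label{e1}
\end{equation}

On the unit sphere, the function $v=f(r\,\cdot)$ differs from its mean $\bar v$ by at least $(b-a)/2$ on a fraction $\delta^{n-1}$ of the area. Consequently
\[
\int_{S^{n-1}}|\nabla v|^2\ge c\,c_n(\delta).
\]
For $n=2$ this follows from $\sup|v-\bar v|\le C\|\nabla v\|_2$. For $n\ge4$ it follows from the Sobolev inequality with exponent $2(n-1)/(n-3)$. For $n=3$ it follows from the Moser-Trudinger inequality $\int_{S^2}\exp[c(v-\bar v)^2/\|\nabla v\|_2^2]\le C$ \cite{mo}. Since $U\le V+M$, we obtain
\begin{equation}
e^{-2M}e^{-2V}r^{n-3}c_n(\delta)\le C{\cal E}(r).\label{e2}
\end{equation}
Equations (\ref{opt})--(\ref{e2}) give $J_1e^{-2M}\le C{\cal E}$, and hence (\ref{test}).

\emph{Sufficiency.} Choose points $p_0,p_1,\dots$ on the unit sphere and numbers $0<\epsilon_i<1/100$ such that the caps of angular radius $2\sqrt{\epsilon_i}$ about the $p_i$ are disjoint. Let $y_i\in\R^{n-1}$ be oriented normal coordinates of $x/r$ about $p_i$. Put $\vartheta_i=|y_i|$ and $\delta_i=\epsilon_i\delta_*(r)$. A bounded $L$-function has an integrable derivative. Therefore $r\delta_i'\to0$ and $r(\sqrt{\delta_i})'\to0$. The constants below may depend on $i$.

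Let $\Psi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $r$ define
\[
f_i=\Psi(\vartheta_i/\delta_i)\quad(n\ne3),\qquad f_i=\Psi(3-2\log\vartheta_i/\log\delta_i)\quad(n=3).
\]
In both cases $f_i=1$ for $\vartheta_i\le\delta_i$, and $f_i=0$ outside the $i$th cap. For $n\neq3$, the gradient is supported in $\delta_i\le\vartheta_i\le2\delta_i$ and is at most $C/(r\delta_i)$. For $n=3$, it is supported in $\delta_i\le\vartheta_i\le\sqrt{\delta_i}$ and is at most $C/(r\vartheta_i|\log\delta_i|)$.

Take a top-degree form on $\R^{n-1}$ of integral one, supported in $|y|\le\frac12$. Let $\zeta_i$ be its pullback under $x\mapsto y_i/\delta_i(r)$, extended by zero outside the cap. This form is closed, has unit flux through large spheres, and is supported in $\vartheta_i\le\delta_i/2$. There it satisfies $|\zeta_i|\le C(r\delta_i)^{1-n}$. These bounds give
\begin{equation}
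\int_{|x|=r}\big(e^{-2V}|df_i|^2+e^{2V}|\zeta_i|^2\big)\le CI(r,\delta_*).\label{en}
\end{equation}

Fix a large $R$. The two sets
\[
S_+=\bigcup_i\big({\rm supp}\,df_i\cap\{r\ge R+i\}\big),\qquad
S_-=\bigcup_i\big({\rm supp}\,\zeta_i\cap\{r\ge R+i\}\big)
\]
are closed and disjoint. As in Sec.~4, take $U=V+\sigma M$ with $|\sigma|\le1$ and $\sigma=\pm1$ on $S_\pm$.

For $i\ge1$, cut off $f_i$ at small $r$ and put $\omega_i=df_i$. The form $\zeta_i-\zeta_0$ has zero flux, so it is exact outside a ball. Cutting off its primitive gives a closed form $\eta_i$ on $\R^n$ that equals $\zeta_i-\zeta_0$ for large $r$. By (\ref{test}), (\ref{opt}) and (\ref{en}), the forms $e^{-U}\omega_i$ and $e^U\eta_j$ are square-integrable. Moreover
\[
\int\omega_i\wedge\eta_j=\lim_{r\to\infty}\int_{|x|=r}f_i(\zeta_j-\zeta_0),
\]
which is one for $i=j$ and zero otherwise. Lemma \ref{pair} gives $N_1(U)=\infty$.
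\end{proof}

\section{Conclusions}

The amplitude of a perturbation decides whether it can create normalizable Grassmann solutions of the FP problem. We note three consequences.

First, let $V$ be a nondegenerate quadratic form and $M=\frac a2\log(1+r^2)$. By Theorem \ref{main}, the single zero mode of $V$ remains the only one under all perturbations $|W|\le M$ if $a\le1$. If $a>1$, infinitely many modes can appear in every dimension $n\ge4$. They can also appear for the 2D saddle $V=(x^2-y^2)/2$, as one sees by taking a path along the diagonal. The mode of this saddle is the solution $B_1=e^{U_1-U_0}$ of \cite{rso}, so $a=1$ is the exact limit of its uniqueness.

Second, take $V=0$. Theorem \ref{radial} gives the following conditions for some potential with $|U|\le M$ at infinity to have a normalizable mode.
\begin{center}
\begin{tabular}{lll}
\hline
sector & bound $M$ & a mode is possible iff\\
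\hline
$k=0$ or $n$ & $a\log r$ & $a>n/2$\\
$k=1$ or $n-1$, with $n\ge3$ & $a\log r$ & $a>1/2$\\
$k=1$, with $n=2$ & $a\log\log r$ & $a>1/2$\\
$2\le k\le n-2$ & $a\log\log r$ & $a>1/2$\\
\hline
\end{tabular}
\end{center}
By Sec.~2, a separable potential needs $\int^\infty e^{-2M}dr<\infty$ in order to have a mode. The last two rows are therefore out of reach of separation of variables.

Third, confinement acts differently in low and in high dimensions. For $n=2,3$, formula (\ref{table}) shows that a potential with $cr^p\le U\le Cr^{p'}$ at infinity, $0<p\le p'$, has no normalizable mode other than the Gibbs state. For $n\ge4$, a potential $r^2/2+O(\log r)$ can have infinitely many. The exchange of flux in Lemma \ref{blocks}(ii), which produces them, needs both $k\ge2$ and $n-k\ge2$.

Among the sectors $1\le k\le n-1$, one case is not covered by an equivalence. For a nonradial tame $V$ in dimension $n\ge3$ and $k=1$ or $n-1$, we have proved only the sufficient condition of Theorem \ref{main}(a).

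\begin{thebibliography}{99}
\bibitem{ps} Parisi G and Sourlas N 1979 {\it Phys. Rev. Lett.} {\bf 43} 744
\bibitem{bb} Bernstein M and Brown L S 1984 {\it Phys. Rev. Lett.} {\bf 52} 1933
\bibitem{w} Witten E 1982 {\it J. Diff. Geom.} {\bf 17} 661
\bibitem{tk} T\u anase-Nicola S and Kurchan J 2004 {\it J. Stat. Phys.} {\bf 116} 1201
\bibitem{rso} Rosu H C, Socorro J and Obreg\'on O 1996 {\it J. Phys. A: Math. Gen.} {\bf 29} 1825 (cond-mat/9510016)
\bibitem{jo} Johnsen J 2000 {\it Integr. Equ. Oper. Theory} {\bf 36} 288
\bibitem{bu} Bueler E L 1999 {\it Trans. Amer. Math. Soc.} {\bf 351} 683
\bibitem{as} Ahmed Z M and Stroock D W 2000 {\it J. Diff. Geom.} {\bf 54} 177
\bibitem{gw} Gong F-Z and Wang F-Y 2004 {\it Int. J. Math. Math. Sci.} {\bf 2004} 25
\bibitem{dy} Dai X and Yan J 2020 Witten deformation for noncompact manifolds with bounded geometry, arXiv:2005.04607
\bibitem{he} He F 2026 Topology of gradient Ricci shrinkers via weighted $L^2$ cohomology, arXiv:2605.04476
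\bibitem{ca} Carron G 2007 {\it Proc. Amer. Math. Soc.} {\bf 135} 1579
\bibitem{ag} Agmon S 1982 {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton: Princeton University Press)
\bibitem{zh} Zhikov V V 1995 {\it Russian J. Math. Phys.} {\bf 3} 249; 1998 {\it Sb. Math.} {\bf 189} 1139
\bibitem{bs} Balci A Kh and Surnachev M 2023 The Lavrentiev phenomenon in calculus of variations with differential forms, arXiv:2305.04726
\bibitem{bsch} Bella P and Sch\"affner M 2021 {\it Comm. Pure Appl. Math.} {\bf 74} 453
\bibitem{wh} Whitehead J H C 1941 {\it Ann. Math.} {\bf 42} 409
\bibitem{vz} Vainshtein S I and Zel'dovich Ya B 1972 {\it Sov. Phys. Usp.} {\bf 15} 159
\bibitem{ho} H\"ormander L 1983 {\it The Analysis of Linear Partial Differential Operators I} (Berlin: Springer)
\bibitem{ha} Hardy G H 1910 {\it Orders of Infinity} (Cambridge: Cambridge University Press)
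\bibitem{sc} Schwarz G 1995 {\it Hodge Decomposition: A Method for Solving Boundary Value Problems}, Lecture Notes in Mathematics 1607 (Berlin: Springer)
\bibitem{mo} Moser J 1971 {\it Indiana Univ. Math. J.} {\bf 20} 1077
\end{thebibliography}
\end{document}
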